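\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{construction}[lem]{Construction}
\theoremstyle{remark}
\newtheorem{rk}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hint}{\HH^{\mathrm{int}}_\kappa}
\newcommand{\Hsh}{\HH^{\sharp}_\kappa}
\newcommand{\Stor}{S^{\mathrm{tor}}}
\newcommand{\Smin}{S^{\mathrm{min}}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
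\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\spec}{Spec}

\title[Integral Hecke operators at inert places]{Integral Hecke operators at inert places on the coherent cohomology of unitary Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the conjecture of Fakhruddin and Pilloni on integral Hecke operators at $p$ for unitary Shimura varieties of PEL type and odd unramified $p$, inert places included, under a gap condition on the weight. Every weight satisfies the condition in signature $(n-1,1)$. In arbitrary signature it holds outside finitely many affine subspaces of codimension at least three.
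\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper constructs an action of the normalized spherical Hecke algebra at $p$ on the integral coherent cohomology of unitary Shimura varieties, without assuming that the places above $p$ split in the CM field.

On the modular curve, the operator $T_p$ in weight $k$ is $p^{-\min(1,k)}$ times the operator defined by the Hecke correspondence. With this normalization it acts on the cohomology of $\omega^k$ over $\bb{Z}_p$, and hence on torsion classes. The singular weight $k=1$ is of particular interest, because forms of this weight do not occur in Betti cohomology.

Fakhruddin and Pilloni \cite[\S4]{FP23} proposed a generalization to Shimura varieties with hyperspecial level at $p$. Let $\kappa$ be the weight of an automorphic vector bundle $\ca{V}_\kappa$, and let $\infty$ be the dominant representative of its infinitesimal character. Let $\Hint$ be the algebra spanned by the elements $p^{\pair{\lambda}{\infty}}[V_\lambda]$, where $[V_\lambda]$ runs over the Satake basis of the spherical Hecke algebra. They conjectured that $\Hint$ acts on the integral cohomology complexes of the canonical and subcanonical extensions of $\ca{V}_\kappa$.

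They proved this for Hilbert modular varieties, extending \cite{ERX17}, and they constructed the operators attached to minuscule cocharacters in the symplectic case. For a unitary group attached to a CM extension $F/F^+$, they constructed operators for a set of generators of $\Hint$ when every place of $F^+$ above $p$ splits in $F$, and left open whether these commute. Pilloni \cite{Pil20} treated a non-minuscule operator for $\mathrm{GSp}_4$, and further results in the Siegel case are announced in \cite{Rap25}. Boxer and Pilloni \cite{BP21} proved the bounds that the conjecture predicts for eigenvalues in characteristic zero. Those bounds do not give an action on the integral cohomology.

At an inert place, minuscule cocharacters are not enough. The group $\mathrm{GU}(3)$, for instance, has no noncentral rational minuscule cocharacter. Moreover, the space of $p$-power isogenies can have components inside the supersingular locus \cite{Kos14}, and these are not seen by a computation on the $\mu$-ordinary locus.

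We now give the setting of our results. Let $S$ be the smooth integral model of a PEL Shimura variety of type A and rank $n$, attached to $F/F^+$, at an odd unramified prime $p$. We work over $\OO=W(\bb{F})[\sqrt p]$ for a large finite field $\bb{F}$. Let $\Stor$ be a smooth projective toroidal compactification. Fix a CM type $\Phi$, and let $(a_\tau,b_\tau)$ be the signature at $\tau\in\Phi$. We call $\tau$ \emph{inert} if it lies above a place of $F^+$ that is inert in $F$. The $\tau$-component of $\infty$ is a sequence $\infty_{\tau,1}\geq\dots\geq\infty_{\tau,n}$. We consider the \emph{gap condition}
\begin{equation}\label{eq-gap}
\infty_{\tau,i}-\infty_{\tau,n+1-i}\geq n-2i\qquad\text{for all inert }\tau\text{ and all }1\leq i\leq n/2.
\end{equation}

\begin{thmA}[See Theorem \ref{thm-main}]
Suppose that $\kappa$ satisfies \eqref{eq-gap}. For $?\in\{\can,\sub\}$ there is a homomorphism of $\OO$-algebras
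$$\Hint\longrightarrow \End_{D(\OO)}\big(R\Gamma(\Stor,\ca{V}_\kappa^?)\big)$$
which becomes the usual Hecke action after inverting $p$.
\end{thmA}

The gap condition is empty if there are no inert places. In general we have:

\begin{thmB}[See Proposition \ref{prop-gap}]
If $\min(a_\tau,b_\tau)\leq1$ for every inert $\tau$, then the conjecture of Fakhruddin and Pilloni holds for $S$ in every weight. This applies to all Picard modular varieties. For arbitrary signatures, it holds for all weights outside a finite union of affine subspaces of codimension at least $3$.
\end{thmB}

We do not prove the conjecture for $p=2$ or for the weights that violate \eqref{eq-gap}. For those weights, Theorem \ref{thm-main} gives the action of an explicit subalgebra $\Hsh\subset\Hint$ that becomes the whole Hecke algebra after inverting $p$.

\subsubsection*{Idea of proof}
At an inert place we use the generators
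$$R_\delta=\alpha_*\beta^*\beta_*\alpha^*,\qquad S\xleftarrow{\ \alpha\ }I\xrightarrow{\ \beta\ }W,\qquad 1\leq\delta\leq n/2.$$
Here $W$ has level the stabilizer of a lattice of type $2\delta$, and $I$ has the intersection of the two levels. Pilloni \cite{Pil20} used a factorization of this kind, through paramodular level. For $\delta=\lfloor n/2\rfloor$ the element $R_\delta$ is the intertwining operator of \cite[App.~B]{LTXZZ22}. The problem then becomes the following.
\begin{itemize}
\item \textbf{Q:} Is there an integral structure $\ca{L}$ on $\ca{V}_\kappa$ at level $W$ such that $\beta_*\alpha^*$ maps $\ca{V}_\kappa$ to $\ca{L}$, and $\alpha_*\beta^*$ maps $\ca{L}$ to the predicted multiple of $\ca{V}_\kappa$?
\end{itemize}
If $\ca{L}$ is maximal Cohen--Macaulay, both requirements can be checked in codimension one. To obtain such a sheaf we replace $W$ by a blow-up $W'$ with toric singularities, of the kind introduced by Faltings \cite{Fal97}. The geometric input is that the induced modification of $I$ has no new components in its special fiber (Proposition \ref{prop-small}). This is a form of the equidimensionality of the degenerations of the diagonal of a flag variety, studied by Brion \cite{Bri03}. We then define $\ca{L}$ by rescaling a monomial basis along each component, and the question reduces to an inequality between weights.

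It remains to pass to the compactification. We have a correspondence on the generic fiber of $\Stor$ and one on $S$, and we extend across what is left. This is the strategy used for canonical extensions of bundles in \cite[\S4.3]{Mad19} and \cite{Wu26}. We carry it out on the minimal compactification, using Lan's relative vanishing theorem. The uniqueness of the extension gives all the relations between the operators.

\subsubsection*{Structure of the paper}
Section \ref{sec-hecke} contains the general framework. In \S\ref{subsec-facts} we list the facts on Shimura varieties that we use. In \S\ref{subsec-alg} we define $\Hsh$ and find generators for it. In \S\ref{subsec-cor} we reduce the main theorem to the integrality of these generators on $S\times S$.

Section \ref{sec-int} proves this integrality. In \S\ref{subsec-par} we recall the models with parahoric level, and in \S\ref{subsec-min} we treat minuscule cocharacters. In \S\ref{subsec-inert} we treat $R_\delta$ and prove the main theorem. The gap condition is discussed in \S\ref{subsec-gap}.

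\subsection*{Notation and conventions}
\begin{itemize}
\item Valuations are normalized by $\val(p)=1$. For lattices $M'\subset M$ over a discrete valuation ring, $[M:M']$ is the valuation of the determinant of the inclusion. The valuation of a map between lattices, defined after inverting $p$, is the least valuation of its matrix entries.
\item Products of schemes are over $\OO$. The fibers of $U$ are $U[1/p]$ and $U_\bb{F}$.
\item ``MCM'' means maximal Cohen--Macaulay.
\item For $\nu\in\bb{R}^n$, $\nu^+$ is its decreasing rearrangement. We put $\rho=(\frac{n-1}2,\dots,\frac{1-n}2)$ and $\lambda_\delta=(1^\delta,0^{n-2\delta},(-1)^\delta)$, so that $\pair{\lambda_\delta}{\rho}=\delta(n-\delta)$. Pairings of tuples indexed by $\Phi$ are summed over $\Phi$.
\end{itemize}

\section{Hecke algebras and cohomological correspondences}\label{sec-hecke}
\subsection{Unitary Shimura varieties}\label{subsec-facts}
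We use the following notation and results.
\begin{enumerate}
\item We fix a PEL datum whose algebra $B$ is simple with center a CM field $F$. We assume that $p$ is odd, that $\OO_B\otimes\bb{Z}_p$ is a product of matrix algebras over unramified extensions of $\bb{Z}_p$, and that the lattice is self-dual at $p$. Let $G$ be the similitude group and $K_p$ the stabilizer of the lattice. For a neat level away from $p$, the moduli scheme $S$ of \cite[\S1.4]{Lan13} is smooth and quasi-projective over $\OO$, of relative dimension $d$. We view $\Phi$ as a set of embeddings of $F$ in $W(\bb{F})[1/p]$. Morita equivalence is applied at $p$ without comment.

\item For $\tau\in\Phi$, the $\tau$-part $H_\tau$ of $H^1_{\mathrm{dR}}$ of the universal abelian scheme has rank $n$. Let $\omega_\tau$ be its Hodge subbundle, of rank $a_\tau$, and let $N_\tau=H_\tau/\omega_\tau$, of rank $b_\tau$. The Kodaira--Spencer map $\bigoplus_{\tau\in\Phi}\omega_\tau\otimes N_\tau^\vee\to\Omega^1_S$ is an isomorphism.

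\item A representation of $M=\prod_\tau\GL_{b_\tau}\times\GL_{a_\tau}$, applied to $(N_\tau,\omega_\tau)_\tau$, gives an automorphic bundle. A weight is a tuple of $\kappa_\tau\in\bb{Z}^n$, each decreasing on its first $b_\tau$ and on its last $a_\tau$ entries. The bundle $\ca{V}_\kappa$ comes from the induced (dual Weyl) module of highest weight $\kappa$, and $\infty_\tau:=(\kappa_\tau+\rho)^+$. We omit the similitude weight, which changes the Hecke operators and their normalizations by inverse factors.

\item Let $D$ be the boundary of $\Stor$. An automorphic bundle $\ca{V}$ has a canonical extension $\ca{V}^\can$, and $\ca{V}^\sub=\ca{V}^\can(-D)$ \cite[\S6]{Lan12}. The sheaf $\Omega^d_{\Stor}$ is the subcanonical extension of $\Omega^d_S$ \cite[Thm.~6.4.1.1]{Lan13}.

\item Let $\pi:\Stor\to\Smin$ be the map to the minimal compactification. Each stratum of $\Smin$ is the coarse space of a PEL moduli problem with good reduction, which classifies the abelian part $A_x$ of the degeneration at a point $x$. The strata of $\Stor$ map onto those of $\Smin$ with equidimensional fibers \cite[Thm.~7.2.4.1]{Lan13}. Thus, over a boundary stratum of relative dimension $e$, the fibers of $\pi$ have dimension at most $d-1-e$.

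\item For every automorphic bundle, $R^j\pi_*\ca{V}^\sub=0$ for $j>0$ \cite[Thm.~8.6]{Lan17}.

\item For a PEL datum of type A with good reduction, the Newton stratum of a class $b$ and the reduced Rapoport--Zink space of $b$ have dimensions $\pair{\rho_G}{\mu+\nu_b}-\half\mathrm{def}(b)$ and $\pair{\rho_G}{\mu-\nu_b}-\half\mathrm{def}(b)$ \cite[Thms.~1.1, 1.2]{Ham15}. In particular, their sum is at most the dimension of the Shimura variety.
\end{enumerate}

\subsection{Normalized Hecke algebras}\label{subsec-alg}
\subsubsection{}
Let $\HH$ be the Hecke algebra of $(G(\bb{Q}_p),K_p)$ over $\OO[1/p]$. Let $X$ be the cocharacter group of a maximal split torus, $X^+$ its dominant cone, and $W_0$ the relative Weyl group. An element $\lambda\in X$ has a multiplier $c\in\bb{Z}$ and components $\lambda_\tau\in\bb{Z}^n$. For $\tau$ above an inert place $v$, the component depends only on $v$ and satisfies $\lambda_{\tau,i}+\lambda_{\tau,n+1-i}=c$.

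The double coset $T_\lambda=K_p\lambda(p)K_p$ acts in characteristic zero by $(T_\lambda s)(A)=\sum\varphi^*s(A')$. The sum is over the $p$-power quasi-isogenies $\varphi:A\to A'$ for which $T_pA'$ has position $\lambda$ relative to $T_pA$.

The Satake transform is an isomorphism $\Sat:\HH\to\OO[1/p][X]^{W_0}$. It sends $T_\lambda$ to $p^{\pair{\lambda}{\rho}}\sum_{\nu\in W_0\lambda}e^\nu$ plus terms $e^\nu$ with $\nu^+<\lambda$ \cite[\S4.2]{Car79}. Write $\Sat(f)=\sum f_\nu e^\nu$. The transform of $[V_\lambda]$ is a twisted character, with integral coefficients and leading coefficient $1$. Therefore, in our conventions,
$$\Hint=\{f\in\HH:\ \val(f_\nu)\geq\pair{\nu^+}{\infty}\text{ for all }\nu\in X\}.$$
For example, if $n=2$, $\kappa=(0,k)$ and $\lambda=(0,-1)$, the normalizing exponent $\pair{\lambda}{\infty-\rho}$ of $T_\lambda$ is $-\min(1,k)$.

\begin{definition}
For inert $\tau$ and $1\leq i\leq n/2$, put $\gamma_{\tau,i}=\infty_{\tau,i}-\infty_{\tau,n+1-i}$ and $\epsilon_{\tau,i}=\max(0,n-2i-\gamma_{\tau,i})$. Define $\infty^\sharp$ by adding $\epsilon_{\tau,i}/2$ to $\infty_{\tau,i}$ and subtracting it from $\infty_{\tau,n+1-i}$. Set
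$$\Hsh=\{f\in\HH:\ \val(f_\nu)\geq\pair{\nu^+}{\infty^\sharp}\text{ for all }\nu\in X\}.$$
\end{definition}

The gaps of $\infty^\sharp_\tau$ are $\max(\gamma_{\tau,i},n-2i)$. They are nonnegative and decrease with $i$, so $\pair{\nu^+}{\infty^\sharp}=\max_{w\in W_0}\pair{w\nu}{\infty^\sharp}$. This function of $\nu$ is subadditive, and hence $\Hsh$ is an algebra. We have $\pair{\lambda}{\infty^\sharp}\geq\pair{\lambda}{\infty}$ on $X^+$, and $\Hsh=\Hint$ under \eqref{eq-gap}. For inert $\tau$ and $0\leq k\leq\delta\leq n/2$,
\begin{equation}\label{eq-step}
\pair{\lambda_\delta}{\infty^\sharp_\tau}\geq\pair{\lambda_{\delta-k}}{\infty^\sharp_\tau}+k(n-2\delta).
\end{equation}

\subsubsection{}
Let $v\mid p$ be an inert place of $F^+$, with residue field $\bb{F}_q$. Let $\Phi_v\subset\Phi$ be the set of embeddings above $v$, so that $q=p^{|\Phi_v|}$. Let $\lambda_{v,\delta}\in X^+$ have multiplier $0$, component $\lambda_\delta$ on $\Phi_v$, and component $0$ elsewhere.

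Let $T$ be a self-dual lattice in the hermitian space at $v$. An isotropic subspace of dimension $\delta$ in $T/pT$ can be written $pT_+/pT$. With $T_-=T_+^\vee$ we get a chain
\begin{equation}\label{eq-chain}
pT_+\subset T_-\subset T\subset T_+.
\end{equation}
Let $R_{v,\delta}\in\HH$ be the operator that sends $T$ to $\sum_{(T_+,T')}T'$, where $T'$ runs over the self-dual lattices between $T_-$ and $T_+$. It is $T_{\lambda_{v,\delta}}$ plus a combination of the $T_{\lambda_{v,j}}$ with $j<\delta$.

\begin{lem}\label{lem-satake}
The element $p^{\pair{\lambda_{v,\delta}}{\infty^\sharp-\rho}}R_{v,\delta}$ lies in $\Hsh$.
\end{lem}
\begin{proof}
We work in the unitary group at $v$, for an antidiagonal form, and regard cocharacters as elements of $\bb{Z}^n$. The coefficient of $e^\nu$ in $\Sat(R_{v,\delta})$ is $q^{-\pair{\nu}{\rho}}$ times the number of pairs $(T_+,T')$ with $T'$ in the orbit of $\nu(p)T$ under the upper unipotent subgroup.

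The choices of $T_+$ form Bruhat cells indexed by $\eta\in W_0(\lambda_\delta/2)$. Let $\Sigma$ be the support of $\eta$. The choices of $T'$ then form Bruhat cells indexed by the $\eta'\in W_0(\lambda_\delta/2)$ with support $\Sigma$, and $\nu=\eta+\eta'$. These cells are affine spaces over $\bb{F}_q$, of dimensions
$$\ell=\#\{i<j:\eta_i>\eta_j\},\qquad \ell'=\#\{i<j\text{ in }\Sigma:\eta'_i>\eta'_j\}.$$
Let $\sum_2$ and $\sum_1$ denote sums over the pairs $i<j$ with two members and with one member in $\Sigma$, respectively. Then
$$\ell=\half\delta^2+\delta(n-2\delta)+\half{\sum}_2(\eta_i-\eta_j)+{\sum}_1(\eta_i-\eta_j),\qquad \ell'=\half\delta^2+\half{\sum}_2(\eta_i'-\eta_j').$$
Put $\zeta=\eta-\eta'$. Since $\pair{\nu}{\rho}=\half\sum_{i<j}(\nu_i-\nu_j)$, we obtain
\begin{equation}\label{eq-exponent}
\ell+\ell'-\pair{\nu}{\rho}=\delta(n-\delta)+\half{\sum}_1(\zeta_i-\zeta_j).
\end{equation}
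If $\nu^+=\lambda_{\delta-k}$, then $\zeta$ has $2k$ nonzero entries, all equal to $\pm1$. So \eqref{eq-exponent} is at least $\delta(n-\delta)-k(n-2\delta)$. Now sum \eqref{eq-step} over $\Phi_v$.
\end{proof}

\begin{lem}\label{lem-gen}
The $\OO$-algebra $\Hsh$ is generated by the elements of Lemma \ref{lem-satake} and the elements $p^{\pair{\lambda}{\infty^\sharp-\rho}}T_\lambda$ with $\lambda\in X^+$ minuscule or central.
\end{lem}
\begin{proof}
All these elements lie in $\Hsh$. We claim that their leading cocharacters generate the monoid $X^+$. If there is no inert place, or if the multiplier of $\lambda\in X^+$ is even, subtract a central cocharacter to make the multiplier $0$. Otherwise $n$ is even, and we subtract a minuscule cocharacter that is a central translate of $(1^{n/2},0^{n/2})$ at each inert place and is central at the split places. The result is still dominant. A dominant cocharacter of multiplier $0$ is a sum of elements $\lambda_{v,\delta}$ and of minuscule or central cocharacters at split places.

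Taking products, we find for each $\lambda\in X^+$ an element of $\Hsh$ whose transform is $p^{\pair{\lambda}{\infty^\sharp}}\sum_{\nu\in W_0\lambda}e^\nu$ plus lower terms. By induction on the dominance order, these elements span $\Hsh$.
\end{proof}

\subsubsection{}
Fix $\tau$ and omit it from the notation. For $\nu\in\bb{R}^n$ put
$$J(\nu)=\sum_{i\leq b<j}\max(0,\nu_i-\nu_j).$$

\begin{lem}\label{lem-ineq}
Let $\chi$ lie in the convex hull of the orbit of $\kappa$ under $\mathfrak{S}_b\times\mathfrak{S}_a$. Then
$$\pair{\nu}{\chi}+J(\nu)\geq-\pair{(-\nu)^+}{\infty-\rho}.$$
\end{lem}
\begin{proof}
Let $\nu'$ be obtained by making $\nu$ increasing on each of the two blocks. Then $\pair{\nu}{\chi}\geq\pair{\nu'}{\kappa}$, and
$$J(\nu)=\sum_{i<j}\max(0,\nu'_i-\nu'_j)=\pair{\nu'}{\rho}+\pair{(-\nu)^+}{\rho}.$$
Finally, $\pair{\nu'}{\kappa+\rho}\geq-\pair{(-\nu)^+}{\infty}$ by the rearrangement inequality.
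\end{proof}

\subsection{Correspondences and their extension to compactifications}\label{subsec-cor}
\subsubsection{}
We regard correspondences as cohomology classes with support, as in \cite{CR11}. Let $U$ and $U'$ be flat, Cohen--Macaulay, quasi-projective $\OO$-schemes of pure relative dimension $d$, with smooth generic fibers. Write $\ca{K}_U$ for the relative dualizing sheaf. For an MCM sheaf $\ca{E}$ on $U$, the complex $R\ca{H}om(\ca{E},\ca{K}_U)$ is an MCM sheaf $\ca{E}^\dagger$, and $\ca{E}^{\dagger\dagger}=\ca{E}$. Given an MCM sheaf $\ca{E}'$ on $U'$ and a closed subset $Z\subset U\times U'$ that is proper over both factors, put
$$\Cor_Z(\ca{E}',\ca{E})=H^d_Z(U\times U',\ca{E}\boxtimes\ca{E}'^\dagger).$$
Such classes are composed by taking the cup product on the triple product, applying $\ca{E}'^\dagger\otimes^L\ca{E}'\to\ca{K}_{U'}$, and taking the trace along $U'$. The trace exists because the support is proper over the outer factors. Composition commutes with inverting $p$. If $U$ is smooth and projective, Serre duality identifies $H^d(U\times U,\ca{E}\boxtimes\ca{E}^\dagger)$ with the ring $\End_{D(\OO)}(R\Gamma(U,\ca{E}))$.

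Let $Y$ be normal and flat over $\OO$. Let $p_1:Y\to U$ and $p_2:Y\to U'$ be proper maps that are finite \'etale on generic fibers, and let $Z$ be the image of $Y$. A map $u:p_2^*\ca{E}'\to p_1^*\ca{E}$ on $Y[1/p]$ defines a class $[Y,u]$ on the generic fiber, which represents $\mathrm{tr}_{p_1}\circ u\circ p_2^*$. Composition of these classes corresponds to the fiber product of correspondences.

\begin{lem}[cf. {\cite[\S2]{FP23}}]\label{lem-crit}
Suppose that for every generic point $y$ of $Y_\bb{F}$ the schemes $Y$, $U$, $U'$ are smooth over $\OO$ at $y$, $p_1(y)$, $p_2(y)$, and
$$\val_y(u)+[\Omega^1_{Y,y}:p_1^*\Omega^1_U]\geq0.$$
Then $[Y,u]$ extends to a class in $\Cor_Z(\ca{E}',\ca{E})$.
\end{lem}
\begin{proof}
The sheaves are locally free at the given points, since they are MCM. Together with $\det dp_1$, the map $u$ defines a pairing $p_1^*\ca{E}^\dagger\otimes p_2^*\ca{E}'\to\ca{K}_Y$ on $Y[1/p]$. The hypothesis says that it is regular in codimension one. Since $\ca{K}_Y$ is reflexive, it is regular everywhere. Compose it with the map from $\ca{K}_Y[d]$ to the relative dualizing complex of $Y$. Grothendieck duality for $Y\to U\times U'$ then gives a class in $H^d_Z$ of
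$$R\ca{H}om(\ca{E}^\dagger\boxtimes\ca{E}',\ca{K}_{U\times U'})=\ca{E}\boxtimes\ca{E}'^\dagger.\qedhere$$
\end{proof}

\subsubsection{}
Call a closed subset $Z\subset\Smin\times\Smin$ \emph{admissible} if there is an integer $m$ with the following property. For each geometric point $(x,y)$ of $Z$ there is an $\OO_B$-linear quasi-isogeny $\varphi:A_x\to A_y$, respecting the polarizations up to a power of $p$, such that $p^m\varphi$ and $p^m\varphi^{-1}$ are isogenies. For such a point, $x\in S$ if and only if $y\in S$. Put $\partial Z=Z\smallsetminus(S\times S)$.

Finite unions and composites of admissible subsets are admissible. The closure of a bounded family of $p$-power quasi-isogenies in $S\times S$ is admissible. Indeed, an isogeny over the fraction field of a discrete valuation ring extends to the semi-abelian models, and so induces an isogeny between the abelian parts of their special fibers.

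\begin{lem}\label{lem-dim}
Let $Z$ be admissible. The part of $Z$ lying over a stratum of relative dimension $e$, in either factor, has dimension at most $e$ in each fiber over $\OO$.
\end{lem}
\begin{proof}
In characteristic zero the projections of $Z$ have finite fibers. In characteristic $p$, let $(x,y)\in Z$. The two degenerations have the same toric rank, so $A_x$ and $A_y$ have the same signatures. For fixed $x$, the possible $A_y$ are therefore parametrized by a finite type part of the Rapoport--Zink space of $A_x$. Each $A_y$, with its polarization and endomorphisms, accounts for finitely many points $y$. Now let $x$ vary in a Newton stratum and apply \S\ref{subsec-facts}(7).
\end{proof}

Let $\ca{V}$ be an automorphic bundle. Each $f\in\HH$ defines a class $c_f$ with coefficients in $\ca{V}\boxtimes\ca{V}^\dagger$ on $(S\times S)[1/p]$, and $c_{ff'}=c_f\circ c_{f'}$.

\begin{definition}
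The element $f$ is \emph{integral for $\ca{V}$} if $c_f$ extends to a class in $\Cor_{Z\smallsetminus\partial Z}(\ca{V},\ca{V})$ for some admissible $Z$.
\end{definition}

\begin{prop}\label{prop-extend}
The elements that are integral for $\ca{V}$ form an $\OO$-subalgebra of $\HH$. For $?\in\{\can,\sub\}$, this algebra acts on $R\Gamma(\Stor,\ca{V}^?)$ in $D(\OO)$, and the action becomes the usual one after inverting $p$.
\end{prop}
\begin{proof}
Put $\ca{E}=\ca{V}^?$, $\ca{F}=R\pi_*\ca{E}\boxtimes R\pi_*\ca{E}^\dagger$ and $\ca{G}=R\pi_*\ca{E}^\dagger\boxtimes R\pi_*\ca{E}$. Let $\bb{D}$ be Grothendieck duality on $\Smin\times\Smin$ relative to $\OO$. Then $\ca{F}=\bb{D}(\ca{G})[-2d]$. We claim that, for admissible $Z$,
\begin{equation}\label{eq-purity}
H^i_{Z_\bb{F}}(\ca{F})=0\ \ (i\leq d),\qquad H^i_{\partial Z_\bb{F}}(\ca{F})=0\ \ (i\leq d+1),\qquad H^i_{\partial Z[1/p]}(\ca{F}[1/p])=0\ \ (i\leq d).
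\end{equation}

One of $\ca{E}$ and $\ca{E}^\dagger$ is a subcanonical extension. By \S\ref{subsec-facts}(6), its direct image is an $\OO$-flat sheaf. By \S\ref{subsec-facts}(5), the direct image of the other lies in degrees at most $d-1-e$ along a boundary stratum of relative dimension $e$. For a subset $C$ of one fiber of $Z$, put
$$r(C)=\max_j\big(j+\dim(C\cap\mathrm{Supp}\,\ca{H}^j(\ca{G}))\big).$$
Lemma \ref{lem-dim} gives $r(Z_\bb{F})\leq d$, and $r\leq d-1$ for both fibers of $\partial Z$.

If $C$ is closed with ideal $\ca{I}$, then $R\underline{\Gamma}_C\bb{D}(\ca{G})=\varinjlim_m\bb{D}(\ca{G}\otimes^L\OO/\ca{I}^m)$. The dual of a coherent sheaf with $s$-dimensional support in the special fiber lies in degrees $\geq1-s$. On the generic fiber the corresponding bound is $-s$. Filtering $\ca{G}$ by its cohomology sheaves, we see that $R\underline{\Gamma}_C\ca{F}$ lies in degrees $\geq2d+1-r(C)$ in the first case and $\geq2d-r(C)$ in the second. This proves \eqref{eq-purity}.

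Let $\ca{C}=\varinjlim_ZH^d_Z(\ca{F})$, with $Z$ admissible. This is the ring of correspondences from $\ca{E}$ to $\ca{E}$ on $\Stor$ whose support lies over an admissible set, so it acts on $R\Gamma(\Stor,\ca{E})$. Restriction to $(S\times S)[1/p]$ is a ring homomorphism. It is injective by the first and third statements in \eqref{eq-purity}.

Let $f$ be integral. The usual action of $f$ in characteristic zero is defined by cohomological correspondences on toroidal compactifications of the Hecke correspondences. It therefore gives a class on the generic fiber of $\Smin\times\Smin$ that extends $c_f$ and has admissible support. By Mayer--Vietoris, this class and the given class on $S\times S$ come from a class on the complement of $\partial Z_\bb{F}$, for some admissible $Z$. By the second statement in \eqref{eq-purity}, that class extends to an element $\tilde c_f\in\ca{C}$.

If $f$ and $f'$ are integral, then $\tilde c_f\circ\tilde c_{f'}$ extends $c_{ff'}$, so $ff'$ is integral. By injectivity, $f\mapsto\tilde c_f$ is a homomorphism of $\OO$-algebras.
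\end{proof}

\begin{lem}\label{lem-quot}
Let $\ca{V}\to\ca{V}'$ come from a surjection of representations of $M$ on finite free $\OO$-modules. If $f$ is integral for $\ca{V}$, it is integral for $\ca{V}'$.
\end{lem}
\begin{proof}
Work on $S\times S$. By Lemma \ref{lem-dim}, the local cohomology sheaves $\ca{H}^i_Z(\OO_{S\times S})$ vanish for $i<d$, and the one with $i=d$ has no $p$-torsion. The extension of $c_f$ is thus locally a matrix with entries in a $p$-torsion-free sheaf. It preserves the kernel of $\ca{V}\to\ca{V}'$ after inverting $p$, hence also before. So it passes to the quotient.
\end{proof}

\section{Integral Hecke operators on unitary Shimura varieties}\label{sec-int}
The induced module of $\GL_r$ with highest weight $(k_1,\dots,k_r)$ is a quotient of
\begin{equation}\label{eq-ext}
{\det}^{k_r}\otimes\bigotimes_{i=1}^{r-1}\big({\textstyle\bigwedge^i}\,\mathrm{Std}\big)^{\otimes(k_i-k_{i+1})}
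\end{equation}
\cite[\S II.1]{ABW82}. Let $\ca{V}$ be the tensor product of these functors applied to the $N_\tau$ and $\omega_\tau$, with the exponents given by $\kappa$. All its weights satisfy the hypothesis of Lemma \ref{lem-ineq}. In view of Lemma \ref{lem-quot}, we work with $\ca{V}$ throughout this section.

\subsection{Integral models with parahoric level}\label{subsec-par}
A self-dual multichain of lattices at $p$ defines a moduli scheme $Y$ of chains of $p$-isogenous abelian schemes \cite[Ch.~6]{RZ96}. It is defined over $W(\bb{F})$, and we extend scalars to $\OO$. The maps that forget part of the chain are proper, and they are finite \'etale on generic fibers. We need two further facts.
\begin{enumerate}
\item For each $\tau$, the bundles $H_\tau$ of the members are locally isomorphic to the dual of the given lattice chain. Trivializing them gives a smooth cover of $Y$ that is smooth over $\prod_{\tau\in\Phi}\mathrm{M}_\tau$. The standard local model $\mathrm{M}_\tau$ classifies compatible subbundles $\omega$ of rank $a_\tau$ in that chain \cite[Ch.~3]{RZ96}.
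\item Each $\mathrm{M}_\tau$ is flat over $W(\bb{F})$ and has reduced special fiber \cite[Main Theorem]{Gor01}.
\end{enumerate}

Let $y$ be a generic point of $Y_\bb{F}$, with local ring $R$. By (2), $Y$ is smooth at $y$, and $R$ is obtained by adjoining $\sqrt p$ to a discrete valuation ring with uniformizer $p$. By the Iwasawa decomposition over that ring, $H_\tau[1/p]$ has a basis $e_1,\dots,e_n$ such that $e_{b+1},\dots,e_n$ span $\omega_\tau[1/p]$ and each member of the chain is $\bigoplus p^{\nu_i}Re_i$ for some $\nu$. We call $\nu$ the \emph{exponent} of that member.

Let $\theta_{\tau,ij}$, for $i\leq b<j$, be the Kodaira--Spencer image of $e_j\otimes e_i^\vee$. These elements form a basis of $\Omega^1_{Y,y}[1/p]$. The Kodaira--Spencer map of each member is defined over $R$ and is compatible with isogenies. Hence a member with exponent $\nu$ gives
\begin{equation}\label{eq-ks}
p^{\nu_j-\nu_i}\theta_{\tau,ij}\in\Omega^1_{Y,y}.
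\end{equation}
For a single self-dual member, these elements span the pullback of $\Omega^1_S$. More generally, by Grothendieck--Messing theory, the Kodaira--Spencer images of the members of a self-dual multichain generate $\Omega^1$ of its moduli scheme.

\subsection{Operators attached to minuscule cocharacters}\label{subsec-min}
The next estimate is due to Fakhruddin and Pilloni \cite{FP23} when all places above $p$ split.

\begin{prop}\label{prop-min}
If $\lambda\in X^+$ is minuscule or central, then $p^{\pair{\lambda}{\infty-\rho}}T_\lambda$ is integral for $\ca{V}$.
\end{prop}
\begin{proof}
The standard lattice and its translate by $\lambda(p)$ generate a self-dual multichain. The normalization $Y$ of its moduli scheme is a model of the correspondence $T_\lambda$. At a generic point $y$ of $Y_\bb{F}$, scale the bases so that $A$ has exponent $0$. Then $A'$ has exponents $\nu_\tau$ with $(-\nu_\tau)^+=\lambda_\tau$. The map $\varphi^*$ has valuation $\min_\chi\pair{\nu}{\chi}$, where $\chi$ runs over the weights of $\ca{V}$. By \eqref{eq-ks}, $[\Omega^1_{Y,y}:p_1^*\Omega^1_S]\geq\sum_\tau J(\nu_\tau)$. Apply Lemmas \ref{lem-ineq} and \ref{lem-crit}.
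\end{proof}

\subsection{Operators at inert places}\label{subsec-inert}
\subsubsection{Statement of main theorem}
\begin{thm}\label{thm-main}
Let $\kappa$ be any weight and let $?\in\{\can,\sub\}$. There is a homomorphism of $\OO$-algebras
$$\Hsh\longrightarrow\End_{D(\OO)}\big(R\Gamma(\Stor,\ca{V}_\kappa^?)\big)$$
which becomes the usual Hecke action after inverting $p$. If $\kappa$ satisfies \eqref{eq-gap}, then $\Hsh=\Hint$.
\end{thm}

The main step is the following.

\begin{thm}\label{thm-key}
Let $v$ be inert and $1\leq\delta\leq n/2$. Then $p^{\pair{\lambda_{v,\delta}}{\infty^\sharp-\rho}}R_{v,\delta}$ is integral for $\ca{V}$.
\end{thm}

\subsubsection{Blowing up the parahoric models}
Fix $v$ and $\delta$. Let $I$ be the moduli scheme for the chain \eqref{eq-chain} at $v$ and the standard lattice at the other places. Let $W$ be the one obtained by omitting $T$. For $\tau\in\Phi_v$ we have on $I$ a chain
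$$H_-\to H_0\to H_+\to H_-$$
with composite $p$. Its cokernels are locally free modulo $p$, of ranks $\delta$, $\delta$ and $n-2\delta$. The bundles $H_\pm$, $\omega_\pm$ and $N_\pm$ are defined on $W$.

\begin{construction}
Blow up $W$ along the product of the ideals of minors, of all sizes, of the maps $N_-\to N_+$ for $\tau\in\Phi_v$. Let $W'$ be the closure of the generic fiber in this blow-up. Let $I'$ be the normalization of the closure of the generic fiber in $I\times_WW'$. We obtain proper maps
$$S\xleftarrow{\ \alpha\ }I'\xrightarrow{\ \beta\ }W'.$$
Let $W^\circ\subset W$ be the open locus where each map $N_-\to N_+$ is locally diagonal with entries $1$ and $p$. It contains $W[1/p]$, and $W'\to W$ is an isomorphism over it.
\end{construction}

We need a description of the local models for one $\tau\in\Phi_v$. Put
$$\Lambda_+=\OO[z]^n,\qquad\Lambda_0=z\OO[z]^\delta\oplus\OO[z]^{n-\delta},\qquad\Lambda_-=z\OO[z]^{2\delta}\oplus\OO[z]^{n-2\delta}.$$
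The standard chain is $H_\bullet=\Lambda_\bullet/(z-p)$, where $H_+\to H_-$ is multiplication by $z$. Consider a point of a local model over a ring $R$, and extend scalars to $R$. Let $L_\bullet\subset\Lambda_\bullet$ be the preimage of $\omega_\bullet$. It is a projective $R[z]$-module. Set
$$Q=\Lambda_+/\Lambda_-,\qquad Q'=L_+/L_-.$$
Both are killed by $z$. The map $L_-\to L_+$ is injective on every fiber over $R$, so $Q'$ is locally free over $R$. Counting lengths shows that it has rank $2\delta$, as does $Q$. In the same way, $L_0/L_-$ is a subbundle of $Q'$ of rank $\delta$.

Inclusion induces $f:Q'\to Q$, and multiplication by $p-z$ induces $f':Q\to Q'$. We have
\begin{equation}\label{eq-coker}
ff'=f'f=p,\qquad\coker f=\coker(N_-\to N_+),\qquad\coker f'=\coker(\omega_-\to\omega_+).
\end{equation}

\begin{lem}\label{lem-chart}
There is a smooth cover of $W'$ that is smooth over the spectrum of
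$$C=\bigotimes_{\tau\in\Phi_v}\OO[t_{\tau,0},\dots,t_{\tau,b_\tau}]/(t_{\tau,0}\cdots t_{\tau,b_\tau}-p)$$
and has the following property. For each $\tau\in\Phi_v$, the maps $N_-\to N_+$, $\omega_-\to\omega_+$ and $f$ are diagonal in suitable bases, and their entries are monomials in the $t_{\tau,i}$, ordered by divisibility. On this cover, $W^\circ$ is the locus where at most one $t_{\tau,i}$ vanishes for each $\tau$.

In particular, $W'$ is normal and Cohen--Macaulay, $W^\circ$ is smooth, and $W'\smallsetminus W^\circ$ has codimension at least $2$.
\end{lem}
\begin{proof}
The construction of $W'$ commutes with smooth base change and with products over $\OO$. So we may work with the local model of $W$ for one $\tau$.

Choose bases of $N_\pm$. The maps between $N_-$ and $N_+$ give a point of the scheme of pairs $(x,x')$ of $b\times b$ matrices with $xx'=x'x=p$. Given such a pair, a map of chains $H_\pm\to N_\pm$ is freely determined by the images of the first $2\delta$ basis vectors of $H_+$ and the last $n-2\delta$ basis vectors of $H_-$. Surjectivity is an open condition. Hence the framed local model is smooth over the scheme of pairs.

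By Gaussian elimination, the blow-up of the space of matrices along the ideals of minors is covered by affine spaces on which, up to permutations of rows and columns,
$$x=u^-\diag(t_1,\ t_1t_2,\ \dots,\ t_1\cdots t_b)\,u^+.$$
Here $u^\pm$ are unitriangular, and their entries together with the $t_i$ are the coordinates. On the closure of the generic fiber we have $x'=px^{-1}$. Adjoining the entries of $px^{-1}$ amounts to adjoining $t_0=p/(t_1\cdots t_b)$. This gives the map to $\spec C$, the form of $N_-\to N_+$, and the description of $W^\circ$.

A square matrix over a local ring whose ideals of minors are invertible has a Smith normal form, and this form is determined by the Fitting ideals of its cokernel. By \eqref{eq-coker}, $f$ is therefore diagonal with entries of the form $1$ or $t_1\cdots t_i$. Then $f'=pf^{-1}$ is diagonal, and the same argument applies to $\omega_-\to\omega_+$.
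\end{proof}

\begin{lem}\label{lem-graph}
Let $\Gr=\Gr(\delta,2\delta)$ and $\Delta(t)=\diag(1,t_1,t_1t_2,\dots,t_1\cdots t_{2\delta-1})$. Let $\ca{X}\subset\bb{A}^{2\delta-1}\times\Gr\times\Gr$ be the closure of the locus of triples $(t,P',\Delta(t)P')$ with all $t_i$ invertible. The fibers of $\ca{X}\to\bb{A}^{2\delta-1}$ have dimension at most $\delta^2$.
\end{lem}
\begin{proof}
The map is proper and equivariant for $\bb{G}_m^{2\delta-1}$. By semicontinuity it suffices to treat the origin of the special fiber. A point $(\overline{P}',\overline{P})$ over it is the reduction of a point over a valuation ring in which all $t_i$ are nonzero and lie in the maximal ideal. There $P$ is the saturation of $\Delta(t)P'$.

Let $j_1<\dots<j_\delta$ be the positions of the first nonzero coordinates in an echelon basis of $\overline{P}'$. Lift the first $s$ vectors of this basis to $P'$. A primitive vector in their span has a unit coordinate in some position $j\leq j_s$. After applying $\Delta(t)$, every coordinate beyond $j_s$ has strictly larger valuation than the $j$-th. Hence $\overline{P}$ meets the span of the first $j_s$ coordinate vectors in dimension at least $s$.

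For fixed $(j_s)$, the subspace $\overline{P}$ thus lies in a Schubert variety of dimension $\sum(j_s-s)$. The subspace $\overline{P}'$ lies in a cell of dimension $\delta^2-\sum(j_s-s)$.
\end{proof}

\begin{prop}\label{prop-small}
Every generic point $y$ of $I'_\bb{F}$ maps to $W^\circ$. In particular, $I'\to I$ is an isomorphism near $y$.
\end{prop}
\begin{proof}
We may again work with local models for one $\tau$, and we may ignore the normalization. Let $\mathrm{M}'_W$ and $\mathrm{M}'_I$ be the two closures of generic fibers. Their special fibers have pure dimension $ab$. By Lemma \ref{lem-chart}, the locus $E\subset\mathrm{M}'_W$ that corresponds to the complement of $W^\circ$ has dimension at most $ab-1$. We must show that its preimage in $\mathrm{M}'_I$ also has dimension at most $ab-1$.

The group $\GL_{2\delta}$ acts on $\Lambda_\pm$ through the first $2\delta$ coordinates, and hence on $\mathrm{M}'_W$. The stabilizer $G_0$ of $\Lambda_0/\Lambda_-\subset Q$ acts on $\mathrm{M}'_I$. Put $\mathrm{M}''=\GL_{2\delta}\times^{G_0}\mathrm{M}'_I$. This is a locally trivial fibration over $\Gr(\delta,Q)$ with fiber $\mathrm{M}'_I$, in which $\Lambda_0$ varies between $\Lambda_-$ and $\Lambda_+$.

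Recording $P'=L_0/L_-$ and $P=\Lambda_0/\Lambda_-$ embeds $\mathrm{M}''$ in the bundle $\Gr(\delta,Q')\times\Gr(\delta,Q)$ over $\mathrm{M}'_W$. The generic fiber is dense in $\mathrm{M}''$, and on it $P=f(P')$. By Lemma \ref{lem-chart}, $f$ is locally a scalar multiple of a matrix $\Delta(t)$. So $\mathrm{M}''$ is locally contained in a pullback of $\ca{X}$. By Lemma \ref{lem-graph}, the preimage of $E$ in $\mathrm{M}''$ has dimension at most $ab-1+\delta^2$. Since $E$ is stable under $\GL_{2\delta}$ and $\Gr(\delta,Q)$ has relative dimension $\delta^2$, the claim follows.
\end{proof}

\subsubsection{The intermediate sheaf}
Near a point of $W^\circ_\bb{F}$, and for $\tau\in\Phi_v$, choose bases of $N_+$ and $\omega_+$ in which $N_-$ and $\omega_-$ are obtained by multiplying some basis vectors by $p$. Index the basis of $N_+$ by $1,\dots,b$ and that of $\omega_+$ by $b+1,\dots,n$. Call an index \emph{marked} if its vector is multiplied by $p$. Taking determinants shows that there are $2\delta$ marked indices. Multiplying the marked vectors by $\sqrt p$, we obtain bases of
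$$N_{1/2}=N_-+\sqrt p\,N_+,\qquad\omega_{1/2}=\omega_-+\sqrt p\,\omega_+.$$
These give a basis of the $\tau$-factor of $\ca{V}[1/p]$ consisting of \emph{monomials} $e$, that is, tensor products of wedge products. Let $\chi(e)\in\bb{Z}^n$ be the weight of $e$. The \emph{type} of $e$ is the list of the numbers of marked indices in its exterior factors.

A \emph{sign vector} is a vector $\eta$ that vanishes on the unmarked indices, and takes each of the values $\half$ and $-\half$ on $\delta$ marked indices. Put
$$g'(\eta)=\#\{(i,j):\ i\leq b<j,\ \eta_i=\half,\ \eta_j=-\half\}.$$

\begin{construction}\label{const-L}
For a monomial $e$, define
$$\psi(e)=\min_{\eta',e'}\big(\pair{\eta'}{\chi(e')}+g'(\eta')\big)\in\half\bb{Z},$$
where $\eta'$ runs over the sign vectors and $e'$ over the monomials of the same type as $e$. Let $\ca{L}_\tau$ be the free module with basis the elements $p^{\psi(e)}e$. For $\tau\notin\Phi_v$, let $\ca{L}_\tau$ be the usual $\tau$-factor of $\ca{V}$. Put $\ca{L}^\circ=\bigotimes_\tau\ca{L}_\tau$.
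\end{construction}

\begin{lem}\label{lem-mcm}
Construction \ref{const-L} is independent of the bases, and so defines a vector bundle $\ca{L}^\circ$ on $W^\circ$ extending $\ca{V}[1/p]$. Its direct image $\ca{L}$ on $W'$ is MCM.
\end{lem}
\begin{proof}
Exchanging a marked and an unmarked index in one exterior factor changes $\pair{\eta'}{\chi}$ by $\pm\half$. Hence, if the types of $e$ and $e'$ are at distance $r$ in the $\ell^1$-norm, then $|\psi(e)-\psi(e')|\leq r/2$. On the other hand, consider the transition matrix between two of our bases of $N_{1/2}$, or of $\omega_{1/2}$. Its entries between a marked and an unmarked index are divisible by $\sqrt p$. So the induced entry between $e$ and $e'$ is divisible by $p^{r/2}$. This proves independence.

For the second statement, pass to the cover of Lemma \ref{lem-chart}. The components of the special fiber of $\spec C$ are indexed by the tuples $(i_\tau)$ such that $t_{\tau,i_\tau}$ vanishes on the component. The diagonal bases of $N_+$ and $\omega_+$ can be used along every component, and the marked set for $\tau$ depends only on $i_\tau$. Thus $\ca{L}$ is a direct sum of pullbacks of modules of the form
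$$C_c=\Big\{h\in C[1/p]:\ \val_{(i_\tau)}(h)\geq\sum_\tau c_{\tau,i_\tau}\text{ for all }(i_\tau)\Big\},\qquad c_{\tau,i}\in\half\bb{Z}.$$
Let $\widetilde C=\bigotimes_\tau\OO[s_{\tau,0},\dots,s_{\tau,b_\tau}]/(\prod_is_{\tau,i}-\sqrt p)$, with $t_{\tau,i}=s_{\tau,i}^2$. This is a normal complete intersection that is finite over $C$. It is graded by $\prod_\tau(\bb{Z}/2)^{b_\tau+1}/(1,\dots,1)$, and its part of degree zero is $C$. The module $C_c$ is the part of degree zero of the principal fractional ideal $\prod s_{\tau,i}^{2c_{\tau,i}}\cdot\widetilde C$. It is therefore a direct summand of an MCM $C$-module.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm-key}}
On $I'[1/p]$ the isogenies identify $\alpha^*\ca{V}$ with $\beta^*\ca{L}$. Let $u:\alpha^*\ca{V}\to\beta^*\ca{L}$ be this identification. The class of $R_{v,\delta}$ is the composite of $[I',u]$ and $[I',u^{-1}]$. We will apply Lemma \ref{lem-crit} to $u$ and to $p^{\pair{\lambda_{v,\delta}}{\infty^\sharp-\rho}}u^{-1}$, which is allowed by Lemmas \ref{lem-chart} and \ref{lem-mcm}. The composite of the two resulting classes is supported on a bounded family of quasi-isogenies, so this will prove the theorem.

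Let $y$ be a generic point of $I'_\bb{F}$. By Proposition \ref{prop-small}, the smoothness hypotheses of Lemma \ref{lem-crit} hold and \S\ref{subsec-par} applies at $y$. Our estimates are sums of contributions of the $\tau\in\Phi_v$, so we fix one $\tau$. Scale the basis of \S\ref{subsec-par} so that it induces bases of $N_{1/2}$ and $\omega_{1/2}$. The first part of the proof of Lemma \ref{lem-mcm} applies over the local ring of $y$, so $\beta^*\ca{L}$ can be computed in this basis.

The lattice $H_\pm$ has exponent $\mp\half$ on the marked indices and $0$ elsewhere. The lattice $H_0$ has exponent a sign vector $\eta$. The $\tau$-factors of $\alpha^*\ca{V}$ and $\beta^*\ca{L}$ have bases $p^{\pair{\eta}{\chi(e)}}e$ and $p^{\psi(e)}e$.

\smallskip\noindent\emph{The first map.}
The module $\beta^*\Omega^1_{W'}$ is spanned by the elements \eqref{eq-ks} for $H_+$ and $H_-$. For $\eta_i=\half$ and $\eta_j=-\half$ these give $\theta_{ij}$, whereas $H_0$ gives $p^{-1}\theta_{ij}$. So $\tau$ contributes at least $g'(\eta)$ to $[\Omega^1_{I',y}:\beta^*\Omega^1_{W'}]$. By the definition of $\psi$,
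$$\pair{\eta}{\chi(e)}-\psi(e)+g'(\eta)\geq0.$$
This is the required inequality for $u$.

\smallskip\noindent\emph{The second map.}
Let $s$ be the number of marked indices $j>b$. Let $a_0$ and $b_0$ be the numbers of unmarked indices $j>b$ and $i\leq b$. Let $x$ be the number of $j>b$ with $\eta_j=\half$. Then exactly $\delta-s+x$ indices $i\leq b$ have $\eta_i=-\half$.

The module $\alpha^*\Omega^1_S$ is spanned by the elements \eqref{eq-ks} for $H_0$. If $\eta_j>\eta_i$, then one of $H_\pm$ gives $p^{-1}$ times the element given by $H_0$. So $\tau$ contributes at least
$$g(\eta)=x(\delta-s+x)+xb_0+(\delta-s+x)a_0$$
to $[\Omega^1_{I',y}:\alpha^*\Omega^1_S]$. It therefore suffices to prove
\begin{equation}\label{eq-goal}
\pair{\eta'}{\chi(e')}-\pair{\eta}{\chi(e)}+g'(\eta')+g(\eta)\geq-\pair{\lambda_\delta}{\infty^\sharp-\rho}
\end{equation}
for all sign vectors $\eta,\eta'$ and all monomials $e,e'$ of the same type.

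Let $x'$ be the number of $j>b$ with $\eta'_j=-\half$, so that $g'(\eta')=x'(\delta-s+x')$. Rearrange $\eta'$ and $-\eta$ so that both are increasing on the marked indices of each of the two blocks. This does not change $g$ or $g'$. Let $e^*$ be a monomial of the given type that uses the first marked indices in each exterior factor. For the rearranged vectors put $\nu=\eta'-\eta$. Then the sum of the first two terms of \eqref{eq-goal} is at least $\pair{\nu}{\chi(e^*)}$.

Put $k=|x-x'|$, $m=\min(x,x')$ and $m'=\delta-s+m$. On the marked indices, $\nu$ is
$$\big((-1)^{\delta-m-k},0^k,1^{m'}\big)\ \text{ for }i\leq b,\qquad\big((-1)^m,0^k,1^{s-m-k}\big)\ \text{ for }j>b.$$
Hence $(-\nu)^+=\lambda_{\delta-k}$ and $J(\nu)=2mm'+m(b_0+k)+m'(a_0+k)$. Since $\{x,x'\}=\{m,m+k\}$,
$$g(\eta)+g'(\eta')\geq mm'+(m+k)(m'+k)+mb_0+m'a_0=J(\nu)+k^2.$$
By Lemma \ref{lem-ineq}, the left side of \eqref{eq-goal} is at least
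$$-\pair{\lambda_{\delta-k}}{\infty}+(\delta-k)(n-\delta+k)+k^2=-\pair{\lambda_{\delta-k}}{\infty}+\delta(n-\delta)-k(n-2\delta).$$
Now \eqref{eq-goal} follows from \eqref{eq-step} and the inequality $\pair{\lambda_{\delta-k}}{\infty}\leq\pair{\lambda_{\delta-k}}{\infty^\sharp}$.\qed

\subsubsection{Proof of main theorem}
By Proposition \ref{prop-min} and Theorem \ref{thm-key}, the generators in Lemma \ref{lem-gen} are integral for $\ca{V}$. For the minuscule generators we also use $\pair{\lambda}{\infty^\sharp}\geq\pair{\lambda}{\infty}$. By Lemma \ref{lem-quot}, they are integral for $\ca{V}_\kappa$. Theorem \ref{thm-main} now follows from Proposition \ref{prop-extend}.\qed

\subsection{The gap condition}\label{subsec-gap}
\begin{prop}\label{prop-gap}
Condition \eqref{eq-gap} holds if $\infty_\tau$ has at least $n-1$ distinct entries for every inert $\tau$. In particular, it holds for all weights if $\min(a_\tau,b_\tau)\leq1$ for every inert $\tau$. In general, the weights that violate it lie in a finite union of affine subspaces of codimension at least $3$.
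\end{prop}
\begin{proof}
The entries of $\kappa_\tau+\rho$ are congruent modulo $\bb{Z}$, and they decrease strictly on each of the two blocks. If one block has length at least $n-1$, there are thus at least $n-1$ distinct entries.

Suppose that $\gamma_{\tau,i}<n-2i$. Then the $n-2i+2$ entries $\infty_{\tau,i},\dots,\infty_{\tau,n+1-i}$ take at most $n-2i$ values, so $\infty_\tau$ has at most $n-2$ distinct entries. This proves the first two statements. Since no value occurs more than twice, we also have $n-2i\geq2$. So four entries of $\kappa_\tau+\rho$ differ from each other by integers of absolute value less than $n$. This proves the last statement.
\end{proof}

\begin{rk}
The remaining weights cannot all be reached with the generators $R_{v,\delta}$. Take $F^+=\bb{Q}$, $p$ inert and $n=4$. The gap condition fails only in signature $(2,2)$, for $\infty=(t+1,t+1,t,t)$. In that case $\pair{\lambda_1}{\infty-\rho}=-2$. By \eqref{eq-exponent}, the constant term of $\Sat(R_{v,1})$ is $p+2p^3+p^5$. So $p^{-2}R_{v,1}$ does not lie in $\Hint$. The conjecture predicts that $p^{-2}(R_{v,1}-p)$ acts integrally, whereas Theorem \ref{thm-main} gives this only for $p^{-1}R_{v,1}$.
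\end{rk}

\end{document}
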